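\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\PDT}{PDT}
\DeclareMathOperator{\polylog}{polylog}

\title{A short refutation of two folding conjectures for XOR functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The log-rank conjecture for XOR functions asks whether a boolean function with
few nonzero Fourier coefficients must have a shallow parity decision tree.
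Hatami, Hosseini, Lovett, and Ostuni (ICALP'24) ruled out two approaches to
this question by constructing functions whose Fourier support has small overlap
with its translates. Tarannikov (arXiv'26) made their first construction
explicit and improved its exponent from $5/6$ to $1/2$.

In this note, we give short proofs of both theorems, with the exponent $1/2$.
We take the Fourier support to be the graph of multiplication in a finite
field, with one output bit deleted. One character sum shows that the function
is boolean, and every overlap is counted by one linear equation.
\end{abstract}

\section{Introduction}

The \emph{log-rank conjecture} of Lov\'asz and Saks \cite{LS93} predicts that a
boolean matrix of real rank $r$ has deterministic communication complexity
$\polylog(r)$. The best known bound is $O(\sqrt r)$, due to Sudakov and Tomon
\cite{ST23}, following Lovett \cite{Lov16}.

A much studied special case is that of \emph{XOR functions}, whose matrices
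have entries $f(x+y)$ for some $f:\F_2^n\to\{-1,1\}$. Here the rank is the size
of the Fourier support $\cS=\supp(\widehat f)$, and the communication
complexity is polynomially related to the parity decision tree depth $\PDT(f)$
\cite{HHL18}. The conjecture thus takes the following form.

\begin{conjecture}[XOR log-rank conjecture]\label{conj:xor}
Every $f:\F_2^n\to\{-1,1\}$ satisfies $\PDT(f)\le\polylog(|\cS|)$.
\end{conjecture}

\subsection{Folding}

Two elements of $\cS$ \emph{fold} in the direction $\gamma$ if their sum is
$\gamma$. Querying the parity $\gamma$ merges every such pair, so directions
with many folds make good queries. For $\gamma=\gamma_1+\gamma_2$, the amount
of folding is measured by
\begin{equation}\label{eq:fold}
  |(\cS+\gamma_1)\cap(\cS+\gamma_2)|
  =|\{\sigma\in\cS:\sigma+\gamma\in\cS\}|.
\end{equation}
Hatami, Hosseini, Lovett, and Ostuni \cite{HHLO24} disproved two conjectured
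lower bounds on this quantity. We reprove both of their results.

\subsection{The greedy approach}

Conjecture~\ref{conj:xor} would follow if some nonzero direction always folded
a $1/\polylog(|\cS|)$ fraction of $\cS$, an idea going back to
\cite{MO09,TWXZ13}. It is shown in \cite[Theorem 1.3]{HHLO24} that
\eqref{eq:fold} can be $O(|\cS|^{5/6})$ in every nonzero direction. Tarannikov
\cite{Tar26} strengthened this as follows.

\begin{theorem}[Informal version of Theorem~\ref{thm:one}]\label{thm:introone}
There are boolean functions with arbitrarily large Fourier support $\cS$ such
that all distinct $\gamma_1,\gamma_2$ satisfy
\[
  |(\cS+\gamma_1)\cap(\cS+\gamma_2)|\le 2|\cS|^{1/2}.
\]
\end{theorem}

Both earlier proofs use an addressing function whose addresses are disjoint
affine subspaces. In \cite{HHLO24} the subspaces are random, and four
properties of them are verified. In \cite{Tar26} they are cut out of a spread
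by a hyperplane, and a trace computation bounds how many of their orthogonal
complements contain a given vector. Each proof then computes the Fourier
support and splits into three cases according to the weight of $\gamma$ on the
addressed bits.

Our proof needs no family of subspaces and no addressed bits. We start from the
Fourier support
\[
  \cS=\{(a,b,\pi(ab)):a,b\in\F_q\},\qquad q=2^m,
\]
where $\pi$ deletes the last bit of a field element. Since $(a+r)(b+s)-ab$ is
affine in $(a,b)$, the folds in any direction are the solutions of a linear
equation. The deleted bit supplies the signs of the Fourier coefficients, and
these signs make the function boolean.

The ingredients come from the theory of bent functions. Field multiplication is
the standard perfect nonlinear map of Maiorana--McFarland type
\cite{McF73,Nyb91}. Hod\v{z}i\'c, Pasalic, Wei, and Zhang
\cite[Theorem 4.3]{HPWZ19} used perfect nonlinear maps to design boolean
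functions with a prescribed Fourier support, and our function is of this kind.
Our contribution is to observe that such a support answers the folding question
directly. We prove everything we use.

\subsection{The randomized approach}

Mande and Sanyal \cite{MS20} conjectured that, for some constants
$\alpha,\beta>0$ and every boolean function, \eqref{eq:fold} exceeds
$|\cS|^\beta$ for at least an $\alpha$ fraction of the pairs
$\gamma_1,\gamma_2\in\cS$. This is refuted by \cite[Theorem 1.6]{HHLO24}.

\begin{theorem}[Informal version of Theorem~\ref{thm:many}]\label{thm:intromany}
There are boolean functions with arbitrarily large Fourier support $\cS$ such
that, for every $k\ge1$,
\[
  \Pr_{\gamma_1,\gamma_2\in\cS}
  \big[\,|(\cS+\gamma_1)\cap(\cS+\gamma_2)|>k\,\big]\le 4/k.
\]
\end{theorem}

The original proof uses a separate construction, a complete decision tree. We
only replace the middle coordinate $b$ above by a standard basis vector $e_b$
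and reuse the same equation. The resulting function is Tarannikov's in other
coordinates, and the bounds we obtain for it can also be read off from his case
analysis \cite[Section 3]{Tar26}. What is new here is the shorter argument.

\paragraph{Overview.}
Section~\ref{sec:prelim} fixes notation. Sections~\ref{sec:one}
and~\ref{sec:many} prove the two theorems and recover the exact parameters of
\cite{HHLO24}. Section~\ref{sec:conc} closes with some remarks.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Boolean analysis.}
Let $\chi_\alpha(x)=(-1)^{\ip{\alpha}{x}}$. Each $f:\F_2^n\to\mathbb R$ is a
unique linear combination $\sum_\alpha\widehat f(\alpha)\chi_\alpha$, and its
\emph{Fourier support} is $\cS=\{\alpha:\widehat f(\alpha)\ne0\}$. The only
identity we need is that, for $v\in\F_2^m$,
\begin{equation}\label{eq:orth}
  \sum_{a\in\F_2^m}(-1)^{\ip{a}{v}}=
  \begin{cases}2^m& v=0,\\ 0& v\ne0.\end{cases}
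\end{equation}
Adding unused variables to $f$ appends zeros to the elements of $\cS$. Hence it
suffices to prove each theorem below for the smallest $n$ it allows.

\paragraph{Finite fields.}
Throughout, $m\ge1$ and $q=2^m$. Choose a basis to identify the field $\F_q$
with $\F_2^m$. Let $M_b$ be the binary matrix of multiplication by $b$, so that
$M_ba=ab$. It depends linearly on $b$ and is invertible for $b\ne0$. Let
$\pi:\F_q\to\F_2^{m-1}$ delete the last coordinate. This map is linear and
takes every value exactly twice.

\section{No large folding direction}\label{sec:one}

We prove the following precise form of Theorem~\ref{thm:introone}.

\begin{theorem}\label{thm:one}
For every $n\ge 3m-1$, there is $f:\F_2^n\to\{-1,1\}$ with $|\cS|=q^2$ and
\[
  |(\cS+\gamma_1)\cap(\cS+\gamma_2)|\le 2q
  \qquad\text{for all distinct }\gamma_1,\gamma_2\in\F_2^n.
\]
\end{theorem}

The construction is modeled on a familiar Fourier expansion.

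\begin{example}[Inner product]
For $x,y\in\F_2^m$, we have
\[
  \frac1q\sum_{a,b\in\F_2^m}(-1)^{\ip{a}{x}+\ip{b}{y}+\ip{a}{b}}
  =(-1)^{\ip{x}{y}},
\]
because summing over $a$ leaves only the term $b=x$.
\end{example}

Here the Fourier support is the whole space, which folds completely in every
direction. To prevent this, we replace $\ip{a}{b}$ by a bilinear form that
depends on new variables $z$ and is nondegenerate for every $z$. We also allow
$b$ to be relabeled, for use in Section~\ref{sec:many}.

\begin{lemma}\label{lem:boolean}
For every injective $h:\F_q\to\F_2^\ell$, the set
$\{(a,h(b),\pi(ab)):a,b\in\F_q\}$ is the Fourier support of a
$\{-1,1\}$-valued function.
\end{lemma}

\begin{proof}
For $(x,y,z)\in\F_2^m\times\F_2^\ell\times\F_2^{m-1}$, put $w=(z,1)\in\F_2^m$
and define
\[
  f(x,y,z)=\frac1q\sum_{a,b\in\F_q}(-1)^{\ip{a}{x}+\ip{h(b)}{y}+\ip{ab}{w}}.
\]
Since $\ip{ab}{w}$ is $\ip{\pi(ab)}{z}$ plus the last bit of $ab$, the summand
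indexed by $(a,b)$ is $\pm\chi_{(a,h(b),\pi(ab))}$. These $q^2$ characters are
distinct, so $f$ has the stated support.

Now fix $x,y,z$. As $\ip{ab}{w}=\ip{a}{M_b^{\top}w}$, summing over $a$ by
\eqref{eq:orth} gives
\[
  f(x,y,z)=\sum_{b\,:\,M_b^{\top}w=x}(-1)^{\ip{h(b)}{y}}.
\]
The linear map $b\mapsto M_b^{\top}w$ from $\F_2^m$ to itself has trivial
kernel, because $w\ne0$ and $M_b$ is invertible for $b\ne0$. It is therefore a
bijection, and the last sum has exactly one term.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Lemma~\ref{lem:boolean} with $h(b)=b$ gives a boolean function of $3m-1$
variables with $\cS=\{(a,b,\pi(ab)):a,b\in\F_q\}$. Let
$\gamma=\gamma_1+\gamma_2=(r,s,t)\ne0$. The point $(a,b,\pi(ab))+\gamma$ lies
in $\cS$ exactly when $\pi((a+r)(b+s))=\pi(ab)+t$, that is, when
\begin{equation}\label{eq:key}
  \pi(as+br+rs)=t.
\end{equation}
If $r=s=0$, then $t\neq0$ and there is no solution. Otherwise $as+br+rs$ takes
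each value in $\F_q$ for exactly $q$ pairs $(a,b)$. Two of these values are
mapped to $t$ by $\pi$, so \eqref{eq:key} has exactly $2q$ solutions.
\end{proof}

\begin{remark}
The precise statement in \cite[Theorem 3.1]{HHLO24} asks, for each $k\ge3$, for
a function of $n=2^k+7k$ variables with $|\cS|\ge2^{6k}$ and with all
intersections of size at most $2^{5k+4}$. Take $m=3k$, which is allowed since
$9k-1\le2^k+7k$. Then $|\cS|=2^{6k}$, and all intersections have size at most
$2^{3k+1}$.
\end{remark}

\section{Few good folding directions}\label{sec:many}

A different labeling $h$ keeps the bound of Theorem~\ref{thm:one} and makes
almost all of the intersections constant in size.

\begin{theorem}\label{thm:many}
For every $n\ge q+2m-1$, there is $f:\F_2^n\to\{-1,1\}$ with $|\cS|=q^2$ such
that $|(\cS+\gamma_1)\cap(\cS+\gamma_2)|\le2q$ for all distinct
$\gamma_1,\gamma_2\in\F_2^n$, and
\[
  \Pr_{\gamma_1,\gamma_2\in\cS}
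  \big[\,|(\cS+\gamma_1)\cap(\cS+\gamma_2)|>4\,\big]\le 1/q.
\]
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:boolean} with $h(b)=e_b$, where $(e_b)_{b\in\F_q}$ is the
standard basis of $\F_2^q$. Then $\cS$ consists of the points
$\sigma(a,b)=(a,e_b,\pi(ab))$. By \eqref{eq:fold}, only sums of two elements of
$\cS$ give nonempty intersections. So take distinct
$\gamma_1=\sigma(a_1,b_1)$ and $\gamma_2=\sigma(a_2,b_2)$, and write
\[
  \gamma=\gamma_1+\gamma_2=(r,\ e_{b_1}+e_{b_2},\ t),\qquad s=b_1+b_2.
\]
Note that $(r,s)\ne(0,0)$.

Suppose $\sigma(a,b)+\gamma=\sigma(a',b')$. The first two coordinates give
$a'=a+r$ and $e_b+e_{b'}=e_{b_1}+e_{b_2}$, whence $b'=b+s$. The third
coordinate is then \eqref{eq:key}, which has $2q$ solutions. If $s\ne0$, the
second coordinate also forces $b\in\{b_1,b_2\}$, and for each $b$ exactly two
values of $a$ solve \eqref{eq:key}. This leaves at most $4$ points. For
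independent uniform $\gamma_1,\gamma_2\in\cS$, the labels $b_1,b_2$ are
independent and uniform, so $s\ne0$ with probability $1-1/q$.
\end{proof}

Theorem~\ref{thm:intromany} follows, as its bound is trivial for $k<4$. For
$4\le k<2q$, the probability is at most $1/q<2/k$. For $k\ge2q$, an
intersection larger than $k$ requires both $\gamma_1=\gamma_2$ and $k<q^2$, so
the probability is at most $1/k$.

\begin{remark}
The precise statement in \cite[Theorem 4.1]{HHLO24} asks, for each $d\ge1$, for
a function of $n=2^d-1$ variables with
\[
  \Pr_{\gamma_1,\gamma_2\in\cS}
  \big[\,|(\cS+\gamma_1)\cap(\cS+\gamma_2)|\ge2^{k+2}\,\big]\le2^{-k}+2^{1-d}
  \qquad\text{for all }k\ge1.
\]
This is trivial for $d=1$. For $d\ge2$, take $m=d-1$, which is allowed since
$2m\le q$ gives $q+2m-1\le2^d-1$. As $2^{k+2}>4$, the probability is at most
$2^{1-d}$.
\end{remark}

\section{Conclusion}\label{sec:conc}

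The function of Section~\ref{sec:one} uses only $O(\log|\cS|)$ variables. The
function of Section~\ref{sec:many}, with $n=q+2m-1$, depends on all its
variables and has $|\cS|\le n^2$. It therefore refutes both folding conjectures
at once in the regime of polynomial sparsity.

As with the earlier examples, Conjecture~\ref{conj:xor} holds for both
functions. Reading $x$ and $z$ determines the unique surviving $b$ in
Lemma~\ref{lem:boolean}, and one further query to $\ip{h(b)}{y}$ gives the
value of $f$. Thus $\PDT(f)\le2m=\log_2|\cS|$.

\end{document}
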